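\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\OO}{\mathcal O}
\newcommand{\MC}{\mathcal M}
\newcommand{\pG}{\mathfrak p}
\newcommand{\QM}{\mathbf Q}
\newcommand{\ZM}{\mathbf Z}

\begin{document}
\title{A short proof of Greni\'e's criterion\\for comparing Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
We give a short and elementary proof of the criterion of Lo\"\i c Greni\'e
\cite[Theorem 3]{Grenie} for two $p$-adic Galois representations of dimension
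$n$ to have isomorphic semi-simplifications. When all the eigenvalues of each
element are congruent, the criterion reduces the comparison to the Frobenius
elements of an explicit tower of elementary abelian $p$-extensions. Our
version, Theorem~\ref{theo}, contains the original one and is somewhat
stronger. A tower of $\lceil\log_2(2n^2)\rceil$ steps suffices whatever the
field of coefficients, and the coprimality assumption of \cite{Grenie} can be
dropped.

The method goes back to Gerd Faltings \cite{Faltings} and Jean-Pierre Serre
\cite{Serre}, and was developed in dimension $2$ by Ron Livn\'e
\cite[section 4]{Livne}. One considers the algebra $M$ spanned over the ring of
integers by the image of the pair of representations. It is enough to compare
traces on a set of elements spanning the reduction $M/\pG M$. The image of the
Galois group in this reduction is called the deviation group in
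\cite[chapter 5]{Chenevert}, and the difficulty is to find a field that
controls it. Greni\'e twists the representations so that their images are
pro-$p$, and extends a lemma of Livn\'e to pass to a quotient of bounded
exponent. He then estimates the ranks of the $p$-adic images and appeals to the
theory of powerful pro-$p$ groups \cite{DDMS}. Lian Duan \cite{Duan} shortened
the tower for self-dual representations of dimension $3$ by improving the
estimate of the rank. Nuno Freitas and Ignasi S\'anchez-Rodr\'\i guez
\cite{FS} turned the criterion into an algorithm, whose justification uses
Greni\'e's theorem.

We keep the algebra $M$, but use none of the subsequent steps. We simply regard
$M/\pG M$ as a \emph{representation}, of dimension at most $2n^2$, by left
multiplication. It is triangular, so we can repeatedly cut it in half, and each
halving costs one step of the tower. The halving argument is classical for
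groups of triangular matrices; our only contribution is to apply it to
$M/\pG M$. Apart from linear algebra and Galois theory, the proof uses just one
standard fact \cite[chapter XVII, Corollary 3.8]{Lang}: two finite dimensional
semi-simple representations of a group over a field of characteristic $0$ are
isomorphic if they have the same trace.

\section{The result}
\subsection{Setup}
Throughout, $n\geqslant2$ is an integer, $p$ is a prime and $E$ is a finite
extension of $\QM_p$, with ring of integers $\OO$, maximal ideal $\pG$ and
residual field $k$. We write $\MC(n,E)$ for the $n\times n$ matrices over $E$.
We let $K$ be a global field, $\overline K$ a separable closure,
$\Gamma_K=\Gal(\overline K/K)$, and $S$ a finite set of places of $K$. The
following notion is that of \cite[Definition 1]{Grenie}.

\begin{defn}\label{congruent}
Let $A_1,A_2\in\MC(n,E)$ have their eigenvalues in a finite extension $F$ of
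$E$, with ring of integers $\OO_F$ and uniformiser $\varpi_F$. We say that
$A_1$ and $A_2$ have congruent eigenvalues if, for some $v\in\ZM$ and some
$u\in\OO_F^\times$, both matrices $\varpi_F^{-v}A_j$ have characteristic
polynomial in $(X-u)^n+\varpi_F\OO_F[X]$.
\end{defn}

\begin{rem}\label{residual}
Suppose moreover that $A_1$ lies in a compact subgroup of $\GL(n,E)$. Then
$\det A_1$ is a unit, so $v=0$. The characteristic polynomials of $A_1$ and
$A_2$ therefore lie in $\OO[X]$ and have the same reduction $(X-c)^n\in k[X]$,
where $c\neq0$ is the class of $u$. As $k$ is perfect and $c$ has no other
conjugate over $k$, we have $c\in k^\times$.
\end{rem}

\subsection{Construction}\label{tower}
We use the same tower as \cite{Grenie}. It starts from $K_0=K$, and $K_{i+1}$
is the largest abelian extension of $K_i$ of exponent dividing $p$ which is
unramified outside the places above $S$. By maximality each $K_i$ is Galois
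over $K$, and $\Gal(K_i/K)$ has exponent dividing $p^i$.

\subsection{Main result}
\begin{thm}\label{theo}
Let $d$ be any integer such that $2^d\geqslant2n^2$. Let $T$ be a set of places
of $K$ outside $S$ such that every maximal cyclic subgroup of $\Gal(K_d/K)$ is
generated by $\Frob(\mathfrak t/t)$ for some place $\mathfrak t$ of $K_d$ above
some $t\in T$. Let
$$\rho_1,\rho_2:\Gamma_K\longrightarrow\GL(n,E)$$
be continuous representations, unramified outside $S$, such that:
\begin{enumerate}
\item\label{cond-eigen} for every $\sigma\in\Gamma_K$, the matrices
$\rho_1(\sigma)$ and $\rho_2(\sigma)$ have congruent eigenvalues;
\item\label{cond-pol} for every $t\in T$, the matrices $\rho_1(\Frob t)$ and
$\rho_2(\Frob t)$ have the same characteristic polynomial.
\end{enumerate}
Then the semi-simplifications of $\rho_1$ and $\rho_2$ are isomorphic.
\end{thm}

\begin{rem}\label{original}
Theorem 3 of \cite{Grenie} is this statement for $d=\lambda+\epsilon+m$, under
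the additional assumption that $n$ is prime to $|k^\times|$. Here $\epsilon$ is
$1$ for $p=2$ and $0$ otherwise, and $m$ and $\lambda$ are the least integers
such that
$$p^m\geqslant n,\qquad
2^\lambda\geqslant N^{2(1+\epsilon)}\frac{N(N-1)}2,\qquad
\text{where }N=n[E:\QM_p].$$
Since $N\geqslant n\geqslant2$, we have $m\geqslant1$ and
$2^\lambda\geqslant n^2$. Hence $2^{\lambda+\epsilon+m}\geqslant2n^2$, and
Greni\'e's theorem is a special case of Theorem~\ref{theo}.
\end{rem}

\section{Profinite groups}
In this section we prove Proposition~\ref{central}, the group-theoretic form of
the theorem.

\begin{defn}
For a profinite group $G$, we set $G_0=G$ and let $G_{i+1}$ be the closed
subgroup generated by the commutators and the $p$-th powers of elements of
$G_i$.
\end{defn}

\begin{lem}\label{halving}
Let $V$ be a continuous representation over $k$ of a profinite group $G$, with
$\dim V\leqslant2^d$ and $d\geqslant0$. Assume that for each $g\in G$ there is
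$c(g)\in k^\times$ such that $g-c(g)$ is nilpotent on $V$. Then each $g\in G_d$
acts on $V$ as the scalar $c(g)$.
\end{lem}
\begin{proof}
We argue by induction on $d$. The case $\dim V\leqslant1$, which includes
$d=0$, is clear, so let $\dim V\geqslant2$. Observe that stable subspaces and
quotients of $V$ satisfy the nilpotence assumption, with the same function $c$.

For a large power $q$ of $p$ we have $g^q-c(g)^q=(g-c(g))^q=0$ on $V$. Thus $G$
permutes the lines of $V$ through a finite $p$-group. The number of lines is
$1+|k|+\dots+|k|^{\dim V-1}$, which is prime to $p$, so one of them is stable.
Repeating this in the quotient, we find stable subspaces of every dimension.

Choose a stable subspace $W$ of dimension $\lfloor\frac12\dim V\rfloor$. Both
$W$ and $V/W$ have dimension at most $2^{d-1}$. By induction, in a basis
adapted to $W$, each $g\in G_{d-1}$ acts by a matrix
$$c(g)\begin{pmatrix}I&B(g)\\0&I\end{pmatrix}.$$
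Multiplying two such matrices gives $B(gh)=B(g)+B(h)$. So $B$ is a continuous
morphism from $G_{d-1}$ to an abelian group killed by $p$, and it vanishes on
$G_d$.
\end{proof}

\begin{rem}
For $c=1$ this is the familiar argument which bounds the derived length of a
unipotent group by the logarithm of the dimension. Carrying the scalars along
spares us a twist.
\end{rem}

\begin{prop}\label{central}
Let $G$ be a profinite group and let $2^d\geqslant2n^2$. Let
$\rho_1,\rho_2:G\to\GL(n,E)$ be continuous representations and $\Sigma$ a
subset of $G$ such that:
\begin{enumerate}
\item $\rho_1(g)$ and $\rho_2(g)$ have congruent eigenvalues for all $g\in G$;
\item $G=\Sigma G_d$;
\item $\Tr\rho_1(s)=\Tr\rho_2(s)$ for all $s\in\Sigma$.
\end{enumerate}
Then the semi-simplifications of $\rho_1$ and $\rho_2$ are isomorphic.
\end{prop}
\begin{proof}
Set $\rho=(\rho_1,\rho_2)$ and let $M$ be the $\OO$-span of $\rho(G)$ in
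$\MC(n,E)\times\MC(n,E)$. It is an $\OO$-algebra. Since $\rho(G)$ is compact,
$M$ is bounded, hence free of rank at most $2n^2$ over $\OO$, and $\pG M$ is
open in $M$. Left multiplication therefore makes $V=M/\pG M$ a continuous
representation of $G$ over $k$, of dimension at most $2^d$.

Let $g\in G$ and let $P$ be the product of the characteristic polynomials of
$\rho_1(g)$ and $\rho_2(g)$. By Remark~\ref{residual}, $P$ lies in $\OO[X]$ and
reduces to $(X-c(g))^{2n}$ for some $c(g)\in k^\times$. By the Cayley--Hamilton
theorem $P(\rho(g))=0$ in $M$, so $(g-c(g))^{2n}=0$ on $V$. According to
Lemma~\ref{halving}, each $h\in G_d$ acts on $V$ as a scalar. Applying $h$ to
the class of $1$, we get $\rho(h)\in\OO\cdot1+\pG M$.

Now any $g\in G$ can be written $sh$ with $s\in\Sigma$ and $h\in G_d$, and then
$$\rho(g)\in\OO\rho(s)+\pG M.$$
The linear form $\alpha(a,b)=\Tr a-\Tr b$ vanishes at $\rho(s)$, so
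$\alpha(\rho(g))\in\pG\,\alpha(M)$. As the $\rho(g)$ span $M$, this gives
$\alpha(M)=\pG\,\alpha(M)$. But $\alpha(M)$ is a finitely generated
$\OO$-submodule of $E$, so it is zero. Thus $\rho_1$ and $\rho_2$ have the same
trace on all of $G$, and their semi-simplifications are isomorphic.
\end{proof}

\section{The quotient $G/G_d$ as a Galois group}
\begin{proof}[Proof of Theorem~\ref{theo}]
Let $\Omega\subset\overline K$ be the maximal extension of $K$ unramified
outside $S$. Both representations factor through $G=\Gal(\Omega/K)$. The field
$K_{i+1}$ is the largest abelian extension of $K_i$ of exponent dividing $p$
inside $\Omega$. By induction $\Gal(\Omega/K_i)=G_i$, and so
$\Gal(K_d/K)=G/G_d$.

Let $\Sigma\subset G$ consist of all powers of the Frobenius elements at the
places of $\Omega$ above $T$. Since $G/G_d$ has finite exponent, each of its
elements lies in a maximal cyclic subgroup. The assumption on $T$ thus gives
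$G=\Sigma G_d$. By Condition~\ref{cond-pol}, the matrices $\rho_1(\Frob t)$ and
$\rho_2(\Frob t)$ have the same eigenvalues with multiplicities, so
$\Tr\rho_1=\Tr\rho_2$ on $\Sigma$. We conclude by Proposition~\ref{central}.
\end{proof}

\begin{rem}
The proof does not require $K_d/K$ to be finite, so it also covers function
fields of characteristic $p$.
\end{rem}

\section{Numerical comparison}
Here are a few values of the height $\lambda+\epsilon+m$ recalled in
Remark~\ref{original}, next to the least height allowed by Theorem~\ref{theo}.
The fourth line corresponds to the representations of van Geemen and Top
\cite{GT} treated in \cite[section 4]{Grenie}.
$$
\begin{array}{c|c|c|c}
n&E&\lambda+\epsilon+m&\lceil\log_2(2n^2)\rceil\\\hline
2&\QM_2&6&3\\
3&\QM_3&6&5\\
3&\QM_2&11&5\\
3&\QM_2(i)&18&5\\
4&\QM_2&14&5
\end{array}
$$
These heights need not be optimal: for $n=p=2$, Livn\'e \cite{Livne} needs a
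single step. In actual computations one also restricts to extensions of
exponent dividing $p^m$, by means of \cite[Proposition 9]{Grenie} (see also
\cite{Duan,FS}). That is a separate result, which is not needed for
Theorem~\ref{theo} and which we do not reprove.

\end{document}
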